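\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Z{\mathbb Z}\def\DD{\mathbb D}
\def\Var{{\rm Var}}\def\eps{\varepsilon}\def\dtv{d_{\rm TV}}\def\dk{d_{\rm Kol}}
\def\bi{\mathbf i}\def\cE{\mathcal E}\def\cB{\mathcal B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal rates in the Breuer-Major theorem]{The Breuer-Major Theorem in total variation:\\ optimal rates without Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate of convergence in the Breuer-Major theorem for functions $g$ with a Gaussian moment of order $p>3$. For Hermite rank two, the optimal bound $n^{-1/2}(\sum_{|k|\le n}|\rho(k)|^{3/2})^2$ holds in the Kolmogorov distance for every such $g$. It holds in total variation as soon as $g$ is weakly differentiable, with no integrability condition on $g'$, and also for many discontinuous $g$. We obtain the optimal exponents for all the other ranks, assuming for ranks above two that the spectral measure is not singular. The proof combines cumulant estimates with a Gowers-type inequality.

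\noindent{\bf Keywords:} Breuer-Major theorem; Total variation; Berry-Esseen bound; Cumulants; Gowers norms.
\end{abstract}

\section{Introduction}

\subsection{Overview and main findings}
Consider a stationary Gaussian sequence $X=\{X_k:k\in\Z\}$ with $N(0,1)$ marginals and covariance $\rho(k)=\E[X_0X_k]$. Write $\gamma$ for the standard Gaussian measure and $H_q$ for the monic Hermite polynomials. A Borel function $g=\sum_{q\ge d}c_qH_q\in L^2(\gamma)$ with $c_d\ne0$ has {\bf Hermite rank} $d$. We study
\[
S_n=\sum_{k=1}^ng(X_k),\qquad \sigma_n^2=\frac{\Var(S_n)}n,\qquad Y_n=\frac{S_n}{\sigma_n\sqrt n}.
\]

\noindent{\bf Remark on notation.} The variables $N,N_1,N_2,\dots$ are independent and standard normal. We write $\dtv$ and $\dk$ for the total variation and Kolmogorov distances, $\kappa_m$ for the $m$th cumulant, and
\[
[n]=\{1,\dots,n\},\qquad s_n(\omega)=\sum_{|k|\le n}|\rho(k)|^\omega .
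\]
Positive constants $c,C$ may depend on $g$ and $\rho$, and may change between occurrences. They never depend on $n$ or on the order of a cumulant.

\begin{theorem}[\bf Breuer-Major \cite{BM}]\label{t:bm}
If $g$ has Hermite rank $d\ge1$ and $\rho\in\ell^d(\Z)$, then $\sigma_n^2\to\sigma^2:=\sum_{q\ge d}q!c_q^2\sum_k\rho(k)^q$, and $S_n/\sqrt n$ converges in law to $N(0,\sigma^2)$.
\end{theorem}

For $d=2$, $\sigma>0$ and $g$ in the Gaussian Sobolev space $\DD^{1,4}$, Nourdin, Nualart and Peccati \cite{NNP} proved that
\begin{equation}\label{e:nnp}
\dtv(Y_n,N)\le Cn^{-1/2}s_n(1)^{1/2}+Cn^{-1/2}s_n(4/3)^{3/2}.
\end{equation}
A better rate is known for much smoother functions. Our aim is to show that the better rate does not depend on this smoothness, and to find its analogue for every rank. Define
\begin{equation}\label{e:eps}
\eps_n=\begin{cases}
n^{-1/2}, & d=1,\\
n^{-1/2}s_n(3/2)^2, & d=2,\\
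n^{-1/2}s_n\big(\tfrac12\lceil \tfrac{3d}2\rceil\big)^2+n^{-1}s_n(1)\,s_n\big(d-\tfrac12\big)^2, & d\ge3.
\end{cases}
\end{equation}
H\"older's inequality, applied to the tail of $\rho$, gives $s_n(\omega)=o(n^{1-\omega/d})$ for $0<\omega<d$. Hence $n^{-1/2}\le\eps_n\to0$.

Let $f_X$ be the density, with respect to $d\theta/2\pi$, of the absolutely continuous part of the spectral measure of $X$. We will use the condition
\begin{equation}\tag{H}
f_X>0\ \text{ on a set of positive measure.}
\end{equation}
It holds automatically if $\rho\in\ell^2$, and so whenever $d\le2$. Our main result reads as follows.

\begin{theorem}\label{t:main}
Let $g\in L^p(\gamma)$, $p>3$, have Hermite rank $d\ge1$, and let $\rho\in\ell^d(\Z)$ and $\sigma>0$. If $d\ge3$ and $g$ is not a polynomial, assume {\rm(H)}. Then
\begin{equation}\label{e:kol}
\dk(Y_n,N)\le C\eps_n .
\end{equation}
Moreover,
\begin{equation}\label{e:tv}
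\dtv(Y_n,N)\le C\eps_n
\end{equation}
under any one of the following conditions:
\begin{itemize}
\item[\bf(a)] $g$ is locally absolutely continuous;
\item[\bf(b)] $g$ is differentiable almost everywhere, and $g'$ is not a.e. equal to a polynomial;
\item[\bf(c)] $f_X$ is bounded away from zero, and for some $j$ the law of $g(N_1)+\dots+g(N_j)$ is not singular.
\end{itemize}
\end{theorem}

The bound \eqref{e:kol} covers centered indicator functions, and \eqref{e:tv} covers the centered version of $x^2\mathbf 1_{\{|x|\le1\}}$. The vector $(X_1,\dots,X_n)$ has a density, so $\dtv(Y_n,N)=1$ for all $n$ if the second condition in {\bf(c)} fails. When $f_X$ is bounded away from zero, that condition is therefore {\bf necessary and sufficient} for convergence in total variation. The next statement shows that the rates are sharp.

\begin{theorem}\label{t:opt}
{\rm(1)} In the setting of Theorem \ref{t:main}, suppose that $g$ has moments of all orders, and put $\mathcal K_n=|\kappa_3(Y_n)|+|\kappa_4(Y_n)|$. Then $\dk(Y_n,N)\ge c\mathcal K_n-C\eps_n^{1+c}$. Under {\bf(a)}, {\bf(b)} or {\bf(c)}, one also has $\dtv(Y_n,N)\le C\mathcal K_n+C\eps_n^{1+c}$.

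{\rm(2)} Let $d\ge2$, $\alpha>1/d$, $\rho(k)=(1+|k|)^{-\alpha}$ and
\[
r=\min\Big\{\tfrac12,\ \alpha,\ \alpha\lceil\tfrac{3d}2\rceil-\tfrac32,\ 2\alpha d-2\Big\}.
\]
Then $\eps_n\asymp n^{-r}$, up to a factor $\log^2n$ for at most two values of $\alpha$. For $g=H_d+H_{d+1}$ and $n$ large, $\dk(Y_n,N)\ge cn^{-r}$.
\end{theorem}

Three questions are not settled here: whether (H) is needed for $d\ge3$, whether $p=3$ suffices, and the exact criterion for convergence in total variation when $f_X$ is not bounded away from zero. Remark \ref{r:ex} shows that the criterion in {\bf(c)} then fails.

\subsection{Comparison with existing results}
\begin{itemize}
\item[\bf(1)] For $d=2$, H\"older's inequality gives $s_n(3/2)^2\le s_n(4/3)^{3/2}s_n(2)^{1/2}$. Thus Theorem \ref{t:main} contains \eqref{e:nnp}; the gain is displayed in Remark \ref{r:table}. The rate $\eps_n$ was obtained for $g=H_2$ in \cite{BBNP,NP}. It was extended to $g\in\DD^{6,8}$ by Nualart and Zhou \cite{NZ}, and to functions with $\sum|c_q|H_q\in\DD^{3,8}$ by Kuzgun and Nualart \cite{KN}. For $d=1$, the rate $n^{-1/2}$ is proved in \cite{NPY} for $g\in\DD^{1,4}$.

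\item[\bf(2)] For $d\ge3$, the optimal rate for $g=H_d$ is in \cite{BBNP,NP}. If $g\in\DD^{3d-2,4}$ or $\sum|c_q|H_q\in\DD^{1,4}$, then \cite{NZ,KN} give the bound
\[
Cn^{-1/2}s_n(2)^{1/2}\big(s_n(d-1)+s_n(1)^{1/2}\big).
\]
By H\"older's inequality this dominates $c\eps_n$. Unlike $\eps_n$, it need not tend to zero.

\item[\bf(3)] Angst, Dalmao and Poly \cite{ADP} proved convergence in total variation, without a rate, for $g\in\DD^{1,2}$ of any rank. They need neither (H) nor a third moment, so their result is not contained in ours.

\item[\bf(4)] For non-smooth $g$, the bounds of \cite{NPP} depend on the tail of the Hermite expansion. Berry-Esseen theorems for Bernoulli shifts, such as \cite{J}, require decay of coupling coefficients, which our assumptions do not provide. Edgeworth expansions on sums of Wiener chaoses, the setting of a polynomial $g$, are studied in \cite{Ma}.
\end{itemize}

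Several of our tools are borrowed. Expansions in weak correlations go back to \cite{Ta,BM}, and the ordering of edges in Lemma \ref{l:graph} is Hepp's \cite{He}. For the method of cumulants on a fixed chaos see \cite{ST}, and for a rank-preserving truncation see \cite{MZ}. Proposition \ref{p:gowers} is modelled on the generalized von Neumann inequality of Gowers and of Green and Tao \cite{GT}; Hough \cite{Ho} has applied the Gowers-Cauchy-Schwarz inequality to characteristic functions in another setting. Condition {\bf(c)} is Prokhorov's criterion for independent summands \cite{Pr}, and the splitting in Step 5 below is classical, see \cite{BC}.

\subsection{Plan}
Section 2 collects some Gaussian inequalities and proves the two main estimates, one for cumulants and one for characteristic functions. Theorem \ref{t:main} is proved in Section 3, and Theorem \ref{t:opt} in Section 4. Two elementary facts are deferred to the Appendix.

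\section{Preliminaries}
From now on $\rho\in\ell^d$, $n$ is large and $\eps=\eps_n$. We write $\|\cdot\|_p$ for norms in $L^p(\gamma)$ or $L^p(\Omega)$, and $|\cdot|$ for Euclidean norms and for Lebesgue measure. For the diagram formula, hypercontractivity and Malliavin calculus we refer to \cite{book}.

\subsection{Gaussian inequalities}
The covariance matrix $R_n$ of $(X_1,\dots,X_n)$ satisfies $\|R_n\|\le s_n(1)\le Cn^{1-1/d}$. The symbol $\tau_n$ stands for any quantity bounded by $C\exp(-cn^{1/d})$. Since $\rho(k)\to0$, we have $\sup_{k\ne0}|\rho(k)|<1$. We use four known inequalities.

\smallskip\noindent{\bf(G1)} ({\bf Gebelein's inequality} and hypercontractivity.) Let $Z,Z'$ be jointly Gaussian and standard, with correlation $r$. If $v$ has Hermite rank at least $d$ and $p\ge2$, then $\|\E[v(Z')|Z]\|_p\le C|r|^d\|v\|_p$.

\smallskip\noindent{\bf(G2)} (Concentration.) A Gaussian vector $Z$ with covariance $\Sigma$ satisfies
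$\P(|Z-\E Z|>\sqrt{{\rm tr}\,\Sigma}+u)\le e^{-u^2/(2\|\Sigma\|)}$.

\smallskip\noindent{\bf(G3)} (\cite[Theorem 1]{CDP}.) If a Gaussian vector $Z$ has standard coordinates and $\|\Sigma\|\le a$, then $\E\prod_k|f_k(Z_k)|\le\prod_k\|f_k\|_a$. Take $f_k=\exp(\pm4\eta\mathbf 1_G/a)$ and apply Hoeffding's lemma. For $Z\in\R^n$ and every Borel set $G$, this yields
\begin{equation}\label{e:count}
\P\big(\big|\#\{k:Z_k\in G\}-n\gamma(G)\big|>\eta n\big)\le2e^{-2\eta^2n/a}.
\end{equation}

\noindent{\bf(G4)} (Nazarov's form of Tur\'an's lemma \cite{Na}.) If $P=\sum_{j\le k}a_je^{in_j\theta}$ with distinct integers $n_j$, and $E$ is a measurable subset of the circle, then $\sum|a_j|\le(C/|E|)^{k-1}\sup_E|P|$.

\smallskip
Under (H), we fix $\lambda\in(0,1]$ and a symmetric set $E$ of positive measure on which $f_X\ge\lambda$. Apply (G4) to the part of $E$ where $|P|^2$ is at most twice its average over $E$. It follows that
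\begin{equation}\label{e:naz}
\text{the covariance matrix of any $k$ distinct variables $X_j$ is at least }e^{-Ck}I.
\end{equation}

\subsection{Sums over multigraphs}
Let $U$ be a set with $m$ elements, $\bi=(i_a)\in[n]^U$ and $u:[n]\to[0,1]$. A loopless multigraph on $U$, or on $U\cup\{0\}$, is {\bf admissible} if it is connected and every vertex of $U$ has degree at least $d$. Its value is a product over its edges: an edge $\{a,b\}\subset U$ contributes $|\rho(i_a-i_b)|$, and an edge $\{0,a\}$ contributes $u(i_a)$. Let $W(\bi)$ and $W_u(\bi)$ be the largest values of admissible multigraphs on $U$ and on $U\cup\{0\}$, respectively.

\begin{lemma}\label{l:graph}
{\rm(1)} For $m\ge3$, $\ n^{-m/2}\sum_\bi W(\bi)\le m^{Cm}\eps^{1+c(m-4)_+}$.

{\rm(2)} Let $d\ge2$ and $\Lambda\ge1$. If $\sum_ju(j)^{2r}\le\Lambda s_n(r)$ for $r=1$ and $r=d$, then
\[
n^{-m/2}\sum_\bi W_u(\bi)\le\Lambda^m(m+1)^{Cm}\eps^{c\lfloor m/2\rfloor}.
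\]
\end{lemma}

\begin{proof}
(i) Fix $\bi$ and an admissible multigraph $G$. Give the pair $\{a,b\}$ the weight $|\rho(i_a-i_b)|$ and the exponent $1$. Give $\{0,a\}$ the weight $u(i_a)^2$ and the exponent $1/2$. Choose a spanning tree of maximal total weight in the complete graph, and list its weights as $r_1\le r_2\le\cdots$.

Deleting the first $l$ edges of the tree leaves $l+1$ components. By maximality, any pair joining two components has weight at most $r_l$. Let $e_l$ be the total exponent of the edges of $G$ that join two components, with $e_0=0$. The value of $G$ is at most $\prod r_l^{e_l-e_{l-1}}$. By summation by parts, it is therefore at most
\begin{equation}\label{e:hepp}
\prod_lr_l^{\omega_l},\qquad\text{provided that }\omega_1+\dots+\omega_l\le e_l\text{ for all }l.
\end{equation}
We will choose $\omega_l$ independently of $G$ and $\bi$. There are at most $(m+1)^{2m}$ trees with ordered edges. For each of them we sum \eqref{e:hepp} over $\bi$, removing one leaf at a time. The $l$th edge costs $s_n(\omega_l)$, or $\sum_ju(j)^{2\omega_l}$ if it contains $0$. In case (1) there is one further factor $n$.

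\smallskip
(ii) We prove (1). If $d=1$, take all $\omega_l=1$. If $m=3$, then $e_1\ge d$ and $e_2\ge\lceil3d/2\rceil$, so we may take $\omega_1=\omega_2=\frac12\lceil3d/2\rceil$. For the remaining cases let $d\ge2$ and put
\[
a_n=n^{1/d-1}s_n(1),\qquad b_n=n^{-1/(2d)}s_n(d-\tfrac12).
\]
Both sequences are bounded, and $a_nb_n^2\le C\eps$. H\"older's inequality gives $a_n^{d-1/2}\le Cb_n$, so that $a_n\le C\eps^{1/(2d)}$.

Let $m\ge4$. At least $2(l+1)-m$ of the $l+1$ components are singletons. At least $d$ edges of $G$ leave each singleton, and at least one leaves every other component. As $G$ is connected,
\[
e_l\ge\Phi(l):=\max\big\{l,\ (d-\tfrac12)(l+1)-\tfrac12(d-1)m\big\}.
\]
Here $\Phi(0)=0$ and $\Phi(m-1)=dm/2$. Take $\omega_l=\Phi(l)-\Phi(l-1)=1+t_l(d-\frac32)$, where $t_l\in[0,1]$. By H\"older's inequality, $s_n(\omega_l)\le n^{1-\omega_l/d}a_n^{1-t_l}b_n^{t_l}$. Moreover,
\[
\sum_lt_l=2+\frac{(d-2)(m-4)}{2d-3},\qquad\sum_l(1-t_l)=1+\frac{(d-1)(m-4)}{2d-3}.
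\]
Hence $n^{1-m/2}\prod_ls_n(\omega_l)\le C^ma_nb_n^2\,a_n^{(m-4)/2}$, which proves (1).

\smallskip
(iii) We prove (2). At least $2l-m$ of the $l$ components not containing $0$ are singletons. Charge $1/2$ to such a component for every edge that leaves it. This gives
\[
e_l\ge\Phi(l):=\max\big\{\tfrac l2,\ (d-\tfrac12)l-\tfrac12(d-1)m\big\}.
\]
The increments $\omega_l$ of $\Phi$ lie in $[\frac12,d-\frac12]$ and add up to $dm/2$. The first $\lfloor m/2\rfloor$ of them equal $1/2$. By H\"older's inequality the $l$th edge costs at most $C\Lambda n^{1-\omega_l/d}$. If $\omega_l=1/2$, it costs at most $C(\Lambda ns_n(1))^{1/2}\le C\Lambda n^{1-\omega_l/d}a_n^{1/2}$. Multiplying these bounds gives (2).
\end{proof}

\subsection{Cumulant estimates}
\begin{proposition}\label{p:cum}
Assume {\rm(H)}, and fix $p>3$, $\beta\in(0,\frac16]$ and $A\ge1$. Let $h=h_n$ have Hermite rank at least $d$, with $\|h\|_p\le C$ and $\sup|h|\le Cn^{1/2-\beta}$. Then, for $3\le m\le A\log n$,
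\begin{equation}\label{e:cum}
\Big|\kappa_m\Big(n^{-1/2}\sum_{k=1}^nh(X_k)\Big)\Big|\le m^{Cm}\eps^{1+c(m-4)_+}.
\end{equation}
If $h$ is a fixed polynomial of Hermite rank $d$, then \eqref{e:cum} holds for all $m\ge3$, without {\rm(H)}.
\end{proposition}

\begin{proof}
For $\bi\in[n]^m$, let $\kappa(\bi)$ be the joint cumulant of $h(X_{i_1}),\dots,h(X_{i_m})$. We must bound $n^{-m/2}\sum_\bi|\kappa(\bi)|$. For a polynomial, the diagram formula gives $|\kappa(\bi)|\le m^{Cm}W(\bi)$, and Lemma \ref{l:graph}(1) applies. In the general case set $q=\sqrt{p/3}>1$, $\theta_0=c_1m^{-2}$ and $\theta=c_1m^{-4}$, where $c_1$ is a small constant.

\smallskip
(i) {\it Blocks.} Let $V$ be a space of dimension at most $m$ spanned by some of the $X_j$, and let $P_V$ be the orthogonal projection onto it. For an integer $r\ge1$, the Gram matrix of $(X_j^{\otimes r})_{j\le n}$ has norm at most $s_n(r)$. Projecting these vectors onto $V^{\otimes r}$, we obtain
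\begin{equation}\label{e:bessel}
\sum_{j\le n}\|P_VX_j\|_2^{2r}\le m^rs_n(r).
\end{equation}
Given $\bi$, join $a,b\in[m]$ when $|\rho(i_a-i_b)|>\theta$. Let $\ell$ be the number of components with at least three elements, and start with $B$ equal to their union. Write $V_0={\rm span}\{X_{i_a}:a\in B\}$ and $u(j)=\|P_{V_0}X_j\|_2$. As long as some $a\notin B$ has $u(i_a)>\theta$, add its component to $B$ and update $V_0$ and $u$.

When this stops, put $k=\#B$ and $U=[m]\setminus B$. The {\bf blocks} are $B$, if it is not empty, and the components contained in $U$. The latter are singletons or pairs.

The set $B$ can be ordered so that, after the first $\ell$ elements, each $X_{i_a}$ has a projection of norm greater than $\theta$ onto the span of its predecessors. By \eqref{e:bessel} with $r=d$, this leaves at most $m^C$ choices for $i_a$. For given $B$ and $\ell$, there are thus at most $m^{Cm}n^\ell$ possible values of $(i_a)_{a\in B}$.

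\smallskip
(ii) {\it Analytic extension.} For each block $b$, choose an orthonormal basis $Z_b$ of the span of its variables. The vector $(Z_b)_b$ has dimension at most $m$ and covariance $I+\Theta$, where $\Theta_{bb}=0$.

For two blocks in $U$, let $r_{bb'}$ be the largest $|\rho(i_a-i_{a'})|$ with $a\in b$ and $a'\in b'$. For $b\subset U$, let $r_{Bb}=\max_{a\in b}u(i_a)$. Then $r_{bb'}\le\theta$ for all pairs of blocks. Also $\|\Theta_{bb'}\|\le Cr_{bb'}$, because $\sup_{j\ne0}|\rho(j)|<1$. Pairs with $r_{bb'}=0$ play no role and are omitted.

For complex $z_{bb'}=z_{b'b}$ with $|z_{bb'}|\le\theta_0/r_{bb'}$, let $\Theta(z)$ have blocks $z_{bb'}\Theta_{bb'}$, and put
\[
p_z(x)=\det(I+\Theta(z))^{-1/2}\exp\Big(-\tfrac12x^T\big[(I+\Theta(z))^{-1}-I\big]x\Big).
\]
We have $\|\Theta(z)\|\le\vartheta:=Cc_1/m$, and so $|p_z(x)|\le(1-\vartheta)^{-m/2}e^{\vartheta|x|^2}$. If $c_1$ is small, $p_z$ is therefore bounded in $L^{q/(q-1)}$ of the standard Gaussian measure, uniformly in $m$ and $z$. Let $\E_z$ denote integration against $p_z$ times this measure. For real $z$, it is the expectation under which $(Z_b)_b$ has covariance $I+\Theta(z)$.

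View each $h(X_{i_a})$ as a fixed function of the vector $Z_b$ of its block, and define
\[
\kappa_z=\sum_\pi(-1)^{\#\pi-1}(\#\pi-1)!\prod_{J\in\pi}\E_z\Big[\prod_{a\in J}h(X_{i_a})\Big],
\]
where $\pi$ runs over the partitions of $[m]$. This function is holomorphic, and equals $\kappa(\bi)$ when all $z_{bb'}=1$. By H\"older's inequality, the factor indexed by $J$ is at most $C\prod_b\|\prod_{a\in J\cap b}h(X_{i_a})\|_q$ in modulus.

For $b\subset U$ these norms are bounded. To treat $B$, mark three elements in each of its $\ell$ large components. The marked elements form three families, each with one element per component. The covariance matrix of each family has norm at most $1+m\theta\le q$. Bound the unmarked factors by $\sup|h|$. Then apply H\"older's inequality to the three families, and (G3) to each of them. Each marked element costs $\|h\|_{3q^2}=\|h\|_p$. Therefore
\begin{equation}\label{e:Mbound}
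|\kappa_z|\le\mathcal M:=m^{Cm}n^{(1/2-\beta)(k-3\ell)}.
\end{equation}

(iii) {\it Vanishing coefficients.} A monomial in $z$ corresponds to a multigraph on the blocks. If $z$ is real and vanishes across a cut, the two sides are independent and $\kappa_z=0$. So only connected multigraphs occur in the Taylor series of $\kappa_z$.

If $b$ is a singleton, (G1) shows that $\kappa_z=O(\max_{b'}|z_{bb'}|^d)$ for small real $z$. So only multigraphs in which every singleton has degree at least $d$ occur.

By Cauchy's estimate, the coefficient of a multigraph is at most $\mathcal M\prod(r_{bb'}/\theta_0)$, the product being over its edges. Every multigraph with the two properties above contains one with the same properties and at most $(d+1)m$ edges. There are at most $m^{Cm}$ of the latter. Since $r_{bb'}/\theta_0\le m^{-2}$, summing over all ways of adding edges costs a factor $(1-m^{-2})^{-m^2}\le C$.

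Now attach each edge to elements that realize $r_{bb'}$, with $B$ represented by the vertex $0$. Add $d$ parallel edges inside each pair block, at a total cost of at most $\theta^{-dm}$. The resulting multigraph is admissible, and we conclude that
\[
|\kappa(\bi)|\le m^{Cm}W(\bi)\ \text{ if }B=\emptyset,\qquad|\kappa(\bi)|\le m^{Cm}\mathcal M\,W_u((i_a)_{a\in U})\ \text{ otherwise}.
\]
Here $W_u=1$ if $U=\emptyset$.

\smallskip
(iv) {\it Summation.} The tuples with $B=\emptyset$ are handled by Lemma \ref{l:graph}(1). Fix $B\ne\emptyset$ and $\ell\ge1$; there are at most $m2^m$ choices. Since $\beta\le1/6$,
\[
n^{-k/2}\,n^\ell\,n^{(1/2-\beta)(k-3\ell)}\le n^{-1/2-\beta(k-3)}.
\]
By (i), the corresponding tuples contribute at most
\[
m^{Cm}n^{-1/2-\beta(k-3)}\,\Sigma,\qquad\Sigma:=\max_u\ n^{-(m-k)/2}\sum_{(i_a)_{a\in U}}W_u,
\]
where the maximum is over the functions $u$ that arise. If $d\ge2$, then \eqref{e:bessel} and Lemma \ref{l:graph}(2) give $\Sigma\le m^{Cm}\eps^{c\lfloor(m-k)/2\rfloor}$. This suffices, because $n^{-1/2}\le\eps$ and $k-3+\lfloor(m-k)/2\rfloor\ge(m-4)/2$.

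If $d=1$, bound $W_u$ by a sum over spanning trees. An edge costs $s_n(1)\le C$ or $\sum_ju(j)$. This last sum is at most $C\sqrt{mn}$ by \eqref{e:bessel}. It is also at most $e^{Ck}$, because \eqref{e:naz} gives $u(j)\le e^{Ck}\sum_{a\in B}|\rho(j-i_a)|$. If $e^{Ck}\le n^{1/4}$, we get $\Sigma\le m^{Cm}n^{-(m-k)/4}$. Otherwise $\Sigma\le m^{Cm}$ and $k-3\ge c\log n\ge cm/A$. In both cases \eqref{e:cum} follows.
\end{proof}

\subsection{A Gowers-type inequality}
In this subsection we assume (H). Let $\Pi$ be the $n\times n$ Toeplitz matrix with symbol $\lambda\mathbf 1_E$, so that $\Pi\le R_n$ and $\Pi\le I$. The sequence $X$ may be deterministic, so one cannot in general move a single coordinate while fixing the others. The next lemma is a substitute.

We use the {\bf restricted invertibility theorem} in the form of \cite{SS}. Suppose that vectors $v_1,\dots,v_L$ of a real Hilbert space satisfy $\sum\langle x,v_j\rangle^2\le|x|^2$ for all $x$, and $\sum|v_j|^2=tL$. Then, for $\eta\in(0,1)$, some subfamily of size at least $\lfloor\eta^2tL\rfloor$ has Gram matrix at least $(1-\eta)^2tI$.

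\begin{lemma}\label{l:interp}
There is an integer $K$, independent of $n$, with the following property. The set $[n]$ has a partition $I_0,I_1,\dots,I_K$ with $\#I_0\ge cn$, and there are linear maps $A_r:\R^{I_0}\to\R^n$, $1\le r\le K$, such that
\[
A_ry=y\text{ on }I_0,\qquad A_ry=0\text{ on }I_r,\qquad A_rA_r^T\le C\,\Pi .
\]
\end{lemma}

\begin{proof}
Let $\mathcal P_E\subset\ell^2(\Z)$ be the space of sequences with spectrum in $E$. It suffices to construct maps of bounded norm into $\mathcal P_E$ with the first two properties. We then take real parts, which is allowed since $E$ is symmetric, and restrict to $[n]$.

By Lebesgue's density theorem, there are an integer $J\ge2$ and an arc $T_0$ of length $2\pi/J$ such that $E'=T_0\cap E\cap(E-2\pi/J)$ fills $99\%$ of $T_0$. The symmetric set $E''=JE'\cap(-JE')$ then fills $98\%$ of the circle. Each $x\in\mathcal P_{E''}$ can be written as $x_j=v_{Jj}$, where $v\in\mathcal P_{E'}$ depends linearly on $x$ and $|v|=\sqrt J|x|$. With $\zeta=e^{2\pi i/J}$ and $1\le r<J$, the sequence
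\[
k\longmapsto v_k\,\frac{\zeta^k-\zeta^r}{1-\zeta^r}
\]
belongs to $\mathcal P_E$. It equals $x_j$ at $k=Jj$ and vanishes for $k\equiv r$ modulo $J$. We take these $J-1$ residue classes as $I_1,\dots,I_{J-1}$.

It remains to split the multiples of $J$, identified with $[L]$ for $L=\lfloor n/J\rfloor$, into three sets $I_0,I',I''$. We need every $y\in\R^{I_0}$ to have two extensions $x\in\mathcal P_{E''}$, linear in $y$ and of norm at most $C|y|$, vanishing on $I'$ and on $I''$ respectively.

Let $p_j$ be the projection of the $j$th unit vector onto $\mathcal P_{E''}$. It is real, $|p_j|^2\ge0.98$, and $x_j=\langle x,p_j\rangle$ for $x\in\mathcal P_{E''}$. Restricted invertibility gives $I^*\subset[L]$ with $\#I^*\ge0.8L$ such that the Gram matrix of $(p_j)_{j\in I^*}$ is at least $cI$. Put $I''=[L]\setminus I^*$.

Let $p_j'$ be the component of $p_j$ orthogonal to ${\rm span}\{p_i:i\in I''\}$. Then $\sum_{I^*}|p_j'|^2\ge0.98\,\#I^*-\#I''\ge L/2$. A second application gives $I_0\subset I^*$ with $\#I_0\ge cL$ such that the Gram matrix of $(p_j')_{j\in I_0}$ is at least $cI$. Put $I'=I^*\setminus I_0$. The two extensions are obtained by inverting these Gram matrices, in the spans of $(p_j)_{I^*}$ and of $(p_j')_{I_0}$ respectively. Thus $K=J+1$.
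\end{proof}

Let $\mathcal C$ denote complex conjugation. For $(x,y)\in\R\times\R^K$, a complex function $f$ and a real function $\phi$, put
\[
\Delta f(x,y)=\prod_{e\in\{0,1\}^K}\mathcal C^{\sum e_r}f(x+e\cdot y),\qquad\partial\phi(x,y)=\sum_{e\in\{0,1\}^K}(-1)^{\sum e_r}\phi(x+e\cdot y).
\]
Note that $\Delta e^{i\phi}=e^{i\partial\phi}$.

\begin{proposition}\label{p:gowers}
There is an integrable function $w>0$ on $\R^{1+K}$, independent of $n$, for which the following holds, with $\cE(f):=\int(1-{\rm Re}\,\Delta f)\,w$. Let $Z\in\R^n$ be Gaussian, with $|\E Z|\le2\sqrt n$ and covariance between $\Pi/2$ and $\Pi$. Let $f_k$ be Borel functions with $|f_k|\le1$. If $\cE(f_k)\ge t$ for at least three quarters of the indices $k\in I_0$, then
\[
\Big|\E\prod_{k=1}^nf_k(Z_k)\Big|\le e^{-n}+e^{-ctn}.
\]
\end{proposition}

\begin{proof}
Fix a constant $b_0>0$ with $b_0^2\sum_rA_rA_r^T\le\Pi/2$. Write $Z=Z'+b_0\sum_rA_r\xi_r$, where $\xi_1,\dots,\xi_K$ are standard Gaussian vectors in $\R^{I_0}$ and all terms are independent. By (G2), $|Z'|\le5\sqrt n$ with probability at least $1-e^{-n}$. On this event $|Z_k'|\le C_1$ for at least half of the $k\in I_0$, where $C_1$ is a constant.

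Condition on $Z'$. The product of the factors indexed by $I_r$ does not depend on $\xi_r$ and is bounded by one. We remove these $K$ products by $K$ applications of the Cauchy-Schwarz inequality, replacing each $\xi_r$ by two independent copies $\xi_r^0,\xi_r^1$; see \cite[Appendix B]{GT}. What remains factorizes over $I_0$:
\[
\Big|\E\Big[\prod_kf_k(Z_k)\,\Big|\,Z'\Big]\Big|^{2^K}\le\prod_{k\in I_0}\int\Delta f_k\ w_{Z_k'} .
\]
Here $w_x$ is the density of the non-degenerate Gaussian vector
\[
\Big(x+b_0\sum_r\xi^0_{r,k},\ b_0(\xi^1_{1,k}-\xi^0_{1,k}),\ \dots,\ b_0(\xi^1_{K,k}-\xi^0_{K,k})\Big).
\]
Each integral is the $2^K$th power of a box norm, and so lies in $[0,1]$. Put $w=\inf_{|x|\le C_1}w_x>0$. If $|Z_k'|\le C_1$, the $k$th integral is at most $1-\cE(f_k)$. At least a quarter of the integrals are therefore at most $1-t$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}
Let $\mu_n$ and $\nu_n$ be the laws of $Y_n$ and $S_n$, and let $\varphi_n$ be the characteristic function of $Y_n$. We write $\|\cdot\|$ for the total variation norm of a measure, or the $L^1(\R)$ norm of a function. A function satisfying {\bf(a)} is either a polynomial or satisfies {\bf(b)}, so {\bf(a)} needs no separate treatment.

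\medskip
\underline{\it Step 1: Smoothing and truncation}. Fix an even Schwartz function $\psi$ whose Fourier transform equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $\psi_T(x)=T\psi(Tx)$.

If $g$ is a polynomial, let $h=g$. Otherwise choose $\beta\in(0,\frac16]$ with $(\frac12-\beta)(p-1)>1$, and put $g_>=g\mathbf 1_{\{|g|>n^{1/2-\beta}\}}$. Choose bounded functions $\chi_j$ with $\int\chi_jH_l\,d\gamma=\mathbf 1_{\{j=l\}}$ for $0\le j,l<d$, and set
\[
h=g-g_>+\sum_{j<d}\Big(\int g_>H_j\,d\gamma\Big)\chi_j .
\]
Then $h$ satisfies the hypotheses of Proposition \ref{p:cum}. For $1<r\le p$ we have
\[
\|g-h\|_r\le C_r\|g_>\|_r\le C_rn^{(1/2-\beta)(1-p/r)}.
\]
In particular $\|g-h\|_1\le Cn^{-1-c}$ and $\|g-h\|_{p/(p-1)}\le Cn^{-1/2-c}$.

Define $\tilde\sigma_n,\tilde Y_n,\tilde\mu_n,\tilde\varphi_n$ with $h$ in place of $g$. By (G1),
\[
|\sigma_n^2-\tilde\sigma_n^2|\le\sum_k\big|\E[(g-h)(X_0)(g+h)(X_k)]\big|\le Cn^{-1/2-c}.
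\]
Consequently
\begin{equation}\label{e:trunc}
\E|Y_n-\tilde Y_n|\le Cn^{-1/2-c}\le C\eps^{1+c}.
\end{equation}

\underline{\it Step 2: Low frequencies}. Write $\tilde\kappa_m=\kappa_m(\tilde Y_n)$. By Proposition \ref{p:cum}, there are $C_0$ and $c_0\le1/2$ such that
\[
|\tilde\kappa_m|\le m^{C_0m}\eps^{1+c_0(m-4)_+},\qquad3\le m\le M,
\]
where the even integer $M$ is chosen as follows. If $g$ is not a polynomial, $M$ is the least even integer above $A\log(1/\eps)$. The constant $A\ge200$ is fixed in Steps 4 and 7, in terms of constants that do not depend on it. If $g$ is a polynomial, $M$ is the largest even integer with $2M^{C_0+2}\le\eps^{-c_0/10}$. In both cases this last inequality holds for large $n$, and $M\ge200\log(1/\eps)$. We set $T=\sqrt M/e$.

Let $Q(z)=\sum_{m=3}^M\tilde\kappa_m(iz)^m/m!$, and let $|z|\le2\sqrt M$. Since $m-4\ge m/5$ for $m\ge5$, the terms with $m\ge5$ add up to at most
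\[
\eps\sum_{m\ge5}\big(2M^{C_0+1/2}\eps^{c_0/5}\big)^m\le2\eps^{1+c_0/2}.
\]
The other two terms are at most $C\eps M^2\le C\eps^{1-c_0/10}$. Hence, on this disc,
\begin{equation}\label{e:Q}
e^{Q(z)}=1+\frac{\tilde\kappa_3}6(iz)^3+\frac{\tilde\kappa_4}{24}z^4+O(\eps^{1+c_0/2}).
\end{equation}
Write $e^{-z^2/2+Q(z)}=\sum_ja_jz^j$. Cauchy's estimate on $|z|=\sqrt M$ gives $|a_j|\le Ce^{M/2}M^{-j/2}$. For $j\le M$, the relation between moments and cumulants gives $a_j=i^j\E[\tilde Y_n^j]/j!$. As $M$ is even, Taylor's formula yields
\[
\Big|\tilde\varphi_n(t)-\sum_{j<M}a_jt^j\Big|\le|a_M||t|^M,\qquad\Big|\tilde\varphi_n'(t)-\sum_{j<M}ja_jt^{j-1}\Big|\le M|a_M||t|^{M-1}.
\]
So, for $|t|\le T$, the function $\tilde\varphi_n(t)-e^{-t^2/2+Q(t)}$ and its derivative are bounded by $CMe^{-M/2}\le C\eps^2$. Combine this with \eqref{e:Q}, using Cauchy's estimate for the derivative of the error term. We obtain, for $|t|\le T$,
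\begin{equation}\label{e:edge}
\tilde\varphi_n(t)=e^{-t^2/2}\Big(1+\frac{\tilde\kappa_3}6(it)^3+\frac{\tilde\kappa_4}{24}t^4\Big)+\varrho(t),\qquad|\varrho(t)|+|\varrho'(t)|\le C\eps^{1+c_0/2}.
\end{equation}

Recall that $\|v\|\le C(\|\hat v\|_{L^2(\R)}+\|\hat v'\|_{L^2(\R)})$. Apply this to $(\tilde\mu_n-\gamma)*\psi_T$, noting that $T\le\eps^{-c_0/40}$. It also gives $\|\gamma*\psi_T-\gamma\|\le Ce^{-T^2/10}\le C\eps^2$. Finally, $\|(\mu_n-\tilde\mu_n)*\psi_T\|\le CT\,\E|Y_n-\tilde Y_n|$, and $T$ is logarithmic in $1/\eps$ whenever $h\ne g$. Therefore
\begin{equation}\label{e:low}
\|\mu_n*\psi_T-\gamma\|\le C(|\tilde\kappa_3|+|\tilde\kappa_4|)+C\eps^{1+c}\le C\eps .
\end{equation}
The bound \eqref{e:tv} is thus reduced to
\begin{equation}\label{e:high}
\|\mu_n-\mu_n*\psi_T\|\le C\eps^2 .
\end{equation}

\underline{\it Step 3: Polynomials}. Let $g$ be a polynomial. Denote by $D$ the Malliavin derivative, and put
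\[
\Gamma=\|DY_n\|_{\mathfrak H}^2=\frac1{n\sigma_n^2}\sum_{i,j=1}^n\rho(i-j)g'(X_i)g'(X_j).
\]
By the Poincar\'e inequality, $\E\Gamma\ge1$. The diagram formula expresses $\Var(\Gamma)$ through finitely many admissible multigraphs on four vertices. So $\Var(\Gamma)\le C\eps$ by Lemma \ref{l:graph}(1). Hypercontractivity then gives $\P(\Gamma<1/2)\le C_k\eps^k$ for every $k$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Let $\mu'$ be the image of $\chi(\Gamma)\,d\P$ under $Y_n$. Starting from $G=\chi(\Gamma)$, apply $k$ times the formula $\E[\phi'(Y_n)G]=\E[\phi(Y_n)\,\delta(G\,DY_n/\Gamma)]$, where $\delta$ is the divergence. Every Sobolev norm of $Y_n$ is bounded in $n$. Meyer's inequalities therefore give $|\int\phi^{(k)}d\mu'|\le C_k\sup|\phi|$ for all test functions $\phi$.

All the moments of $\psi$ of positive order vanish, so $\|\mu'-\mu'*\psi_T\|\le C_kT^{-k}$. Here $T\ge\eps^{-c}$, and \eqref{e:high} follows for large $k$. This proves the theorem for polynomials. From now on $g$ is not a.e. equal to a polynomial, and (H) holds.

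\medskip
\underline{\it Step 4: The Kolmogorov distance}. Let $\phi$ be a Borel function that is not a.e. equal to a polynomial. By Lemma \ref{l:app}(1), $\partial\phi\ne0$ on a set of positive measure. Restrict the integral to a set of positive measure on which $0<|\partial\phi|\le C$. This gives $s_\phi>0$ such that
\begin{equation}\label{e:quad}
\cE(e^{is\phi})=\int\big(1-\cos(s\,\partial\phi)\big)w\ge cs^2,\qquad|s|\le s_\phi .
\end{equation}
Write $(X_1,\dots,X_n)$ as the sum of independent centered Gaussian vectors $X^0$ and $X^1$, with covariances $R_n-\Pi$ and $\Pi$. By (G2), $\P(|X^0|>2\sqrt n)\le\tau_n$. Applying Proposition \ref{p:gowers} conditionally on $X^0$, we get
\begin{equation}\label{e:cf}
|\E e^{isS_n}|\le\exp\big(-cn\,\cE(e^{isg})\big)+\tau_n,\qquad s\in\R.
\end{equation}
Thus $|\varphi_n(t)|\le e^{-ct^2}+\tau_n$ for $|t|\le T':=s_g\sigma_n\sqrt n$. Esseen's inequality states that
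\[
\dk(Y_n,N)\le C\int_0^{T'}|\varphi_n(t)-e^{-t^2/2}|\,\frac{dt}t+\frac C{T'} .
\]
The integral over $[0,T]$ is at most $C\eps$, by \eqref{e:trunc}, \eqref{e:edge} and $\varrho(0)=0$. The integral over $[T,T']$ is at most $Ce^{-cT^2}+\tau_n$, which is $O(\eps^2)$ if $A$ is large. This proves \eqref{e:kol}.

Now assume {\bf(b)}. Then $\partial(g')\ne0$ on a set of positive measure. So, for a set of $y$ of positive measure, the map $x\mapsto\partial g(x,y)$ has a non-zero derivative on a set of positive measure. By Lemma \ref{l:app}(2) and Fubini's theorem, the image of $w\,dx\,dy$ under $\partial g$ is not singular. By the Riemann-Lebesgue lemma and continuity, $\inf_{|s|\ge s_g}\cE(e^{isg})>0$. Hence \eqref{e:cf} gives
\begin{equation}\label{e:cramer}
|\varphi_n(t)|\le e^{-c\min(t^2,n)}+\tau_n,\qquad t\in\R .
\end{equation}

\underline{\it Step 5: Uniform components}. Suppose that $R_n\ge\delta^2I$ for some $\delta\in(0,\frac12]$. Write $X_k=X_k'+\delta N_k$, with $X'$ independent of $(N_k)$. Suppose also that there are a set $G^*$ with $\P(X_1'\in G^*)\ge c$, a fixed integer $j$ and a length $\ell$ with this property: for all $x_1,\dots,x_j\in G^*$, the law of $\sum_{l\le j}g(x_l+\delta N_l)$ dominates $c$ times the uniform law on some interval of length $\ell$.

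By \eqref{e:count}, outside an event of probability $\tau_n$ there are $cn$ disjoint groups of $j$ indices with $X_k'\in G^*$. Given $X'$, the sums over these groups are independent, and each is uniform with probability $c$. Let $\mathcal U$ be the uniform law on $[0,\ell]$. Up to a mass $e^{-cn}$, the conditional law of $S_n$ is then the convolution of $\mathcal U^{*\lfloor cn\rfloor}$ with a sub-probability measure. It follows that, for all $s\in\R$ and $\Theta>0$,
\begin{equation}\label{e:doeblin}
|\E e^{isS_n}|\le e^{-cn\min(\ell^2s^2,1)}+\tau_n,\qquad\|\nu_n-\nu_n*\psi_\Theta\|\le\frac C{\ell\,\Theta}+\tau_n .
\end{equation}

\noindent{\it Case} {\bf(c)}. We can take $\delta$ constant. The image of Lebesgue measure on a large cube under $x\mapsto g(x_1)+\dots+g(x_j)$ is not singular. It thus has a component with density $c\mathbf 1_H$, where $0<|H|<\infty$. The function $\mathbf 1_H*\mathbf 1_H$ is continuous and not identically zero. So \eqref{e:doeblin} applies with groups of size $2j$, with $G^*=[-1,1]$ and with $\ell$ constant. In particular, \eqref{e:cramer} also holds in this case.

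\smallskip
\noindent{\it Case} {\bf(b)}. By \eqref{e:naz} we can take $\delta=e^{-Cn}$. Let $G$ and $a$ be given by Lemma \ref{l:app}(2) applied to $g$, and put
\[
G^*=\{x\in G:|G\cap[x-\delta,x+\delta]|\ge1.98\,\delta\}.
\]
By the density theorem, $|G^*|\ge|G|/2$ for large $n$. For $x\in G^*$, the set $H=g(G\cap[x-\delta,x+\delta])$ has measure at least $1.96|a|\delta$ and lies in an interval of length $2.02|a|\delta$. The law of $g(x+\delta N)$ has a component with density $c\delta^{-1}\mathbf 1_H$. For two such sets, $\mathbf 1_H*\mathbf 1_{H'}\ge|a|\delta$ on an interval of length $|a|\delta$. So \eqref{e:doeblin} holds with $j=2$ and $\ell=|a|e^{-Cn}$.

\medskip
\underline{\it Step 6: Intermediate frequencies in case {\bf(b)}}. Let $\Psi_\Theta=\psi_{2\Theta}-\psi_\Theta$. Its Fourier transform is supported in $\{\Theta/2\le|s|\le2\Theta\}$. We claim that
\begin{equation}\label{e:dyadic}
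\|\nu_n*\Psi_\Theta\|\le\tau_n,\qquad\text{uniformly in }\Theta\ge n^2 .
\end{equation}
Let $G_\Lambda$ be the closed set of those $x$ such that $|g(y)-g(x)|\le\Lambda|y-x|$ whenever $|y-x|<1/\Lambda$. Given a small $\eta>0$, choose $\Lambda$ with $\gamma(G_\Lambda)\ge1-\eta/2$. For $x\in\R^n$, put $\cB(x)=\{k:x_k\notin G_\Lambda\}$.

By \eqref{e:count}, outside an event of probability $\tau_n$ we have $|X^0|\le2\sqrt n$ and $\#\cB(X)\le\eta n$. The number of subsets of $[n]$ of size at most $\eta n$ is at most $e^{\eta'n}$, where $\eta'\to0$ as $\eta\to0$. Fix such a subset $\cB$, and a Gaussian vector $Z$ with covariance $\Pi$ and $|\E Z|\le2\sqrt n$. Set
\[
\nu(\cdot)=\P\Big(\sum_kg(Z_k)\in\cdot\,,\ \cB(Z)=\cB\Big).
\]
Conditioning on $X^0$, we see that it suffices to prove $\|\nu*\Psi_\Theta\|\le e^{-c_2n}$ for large $n$, with $c_2>0$ independent of the small number $\eta$.

\smallskip
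\noindent{\it Localization.} Let $P$ be the orthogonal projection of $\R^{I_0}$ onto $\{y:A_1y=0\text{ on }\cB\}$, a subspace of codimension at most $\eta n$. Let $V=b_1A_1P\xi$, where $\xi$ is standard Gaussian and the constant $b_1$ is fixed below. For large $n$ we can write $Z=Z'+V/\Theta$, where $Z'$ is independent of $V$ and satisfies the hypotheses of Proposition \ref{p:gowers}.

Let $\nu'$ be defined like $\nu$, but conditionally on $Z'$, so that $\nu=\E\nu'$. By (G2), $\P(|V|>n)\le e^{-n}$. Since $V$ vanishes on $\cB$, on the event $\{|V|\le n,\ \cB(Z)=\cB\}$ we have
\[
\Big|\sum_kg(Z_k)-\sum_kg(Z_k')\Big|\le\Lambda n^{3/2}/\Theta .
\]
Consider the interval of radius $R/\Theta$ centered at $\sum_kg(Z_k')$. Use the Cauchy-Schwarz inequality and Plancherel's formula on this interval, and Markov's inequality outside it. For every $R>0$, we get
\begin{equation}\label{e:loc}
\E\|\nu'*\Psi_\Theta\|\le C\sqrt R\sup_{\Theta/2\le|s|\le2\Theta}\big(\E|\hat\nu'(s)|^2\big)^{1/2}+C\frac{\Lambda n^{3/2}}R+Ce^{-n}.
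\end{equation}

\noindent{\it Decay.} Let $V'=b_1A_1P\xi'$ be an independent copy of $V$. Then $\E|\hat\nu'(s)|^2=\E\prod_kf_k(Z_k')\iota_k(Z_k')$, where
\[
f_k(x)=\exp\big(is[g(x+V_k/\Theta)-g(x+V_k'/\Theta)]\big)
\]
and $\iota_k$ is an indicator function depending on $V_k,V_k'$. At every point, $1-{\rm Re}\,\Delta(f_k\iota_k)$ equals either $1$ or $1-{\rm Re}\,\Delta f_k$. Hence $\cE(f_k\iota_k)\ge\cE(f_k)/2$.

Fix $L\ge1$ such that the event $\{|\xi_k|\le L,\ |\xi_k'|\le L,\ |\xi_k-\xi_k'|\ge3/L\}$ has probability at least $0.9$. With probability $1-e^{-cn}$, it occurs for $80\%$ of the $k\in I_0$. The variable $|\xi-P\xi|^2$ is chi-square with at most $\eta n$ degrees of freedom, so
\[
\P\Big(|\xi-P\xi|^2>\frac{\#I_0}{40L^2}\Big)\le2^{\eta n/2}e^{-\#I_0/(160L^2)}\le e^{-cn}
\]
for all small $\eta$. The same holds for $\xi'$. Thus, with probability $1-3e^{-cn}$, three quarters of the $k\in I_0$ satisfy
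\[
|V_k|\le2b_1L,\qquad|V_k'|\le2b_1L,\qquad|V_k-V_k'|\ge b_1/L .
\]
For these $k$, the number $t_k=(s/\Theta)(V_k-V_k')$ satisfies $b_1/(2L)\le|t_k|\le8b_1L$. Choose $b_1=s_{g'}/(8L)$. Then $\cE(e^{it_kg'})\ge c$ by \eqref{e:quad}.

As $\Theta\to\infty$, we have $f_k(x)-e^{it_kg'(x)}\to0$ at every point where $g$ is differentiable, uniformly over these values of $s/\Theta,V_k,V_k'$. By dominated convergence, $\cE(f_k)\ge c/2$ for large $n$. Apply Proposition \ref{p:gowers} conditionally on $V,V'$. It gives $\E|\hat\nu'(s)|^2\le Ce^{-c_3n}$, with $c_3$ independent of $\eta$ and $\Lambda$. Taking $R=e^{c_3n/2}$ in \eqref{e:loc} proves \eqref{e:dyadic}.

\medskip
\underline{\it Step 7: Conclusion}. In case {\bf(c)}, \eqref{e:doeblin} directly gives
\begin{equation}\label{e:top}
\|\nu_n-\nu_n*\psi_{n^2}\|\le C/n\le C\eps^2 .
\end{equation}
In case {\bf(b)}, sum \eqref{e:dyadic} over $\Theta=2^jn^2$ until $\ell\,\Theta\ge n$. This involves $O(n)$ terms. Applying \eqref{e:doeblin} at the last scale, we obtain \eqref{e:top} again.

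Put $T''=\sigma_nn^{5/2}$, so that the left-hand side of \eqref{e:top} equals $\|\mu_n-\mu_n*\psi_{T''}\|$. It remains to bound $v=\mu_n*(\psi_{T''}-\psi_T)$. By \eqref{e:cramer} and Plancherel's formula,
\[
\|v\|_{L^2(\R)}^2\le Ce^{-cT^2}+\tau_n\le C\eps^6,
\]
provided that $A$ is large. Moreover $\int|x||v(x)|\,dx\le C$. Splitting the line at $|x|=\eps^{-2}$ gives $\|v\|\le C\eps^2$. This proves \eqref{e:high}, and with it Theorem \ref{t:main}.\qed

\section{Proof of Theorem \ref{t:opt}}
\underline{\it Proof of {\rm(1)}}. If $g$ has moments of all orders, then $\|g-h\|_4\le Cn^{-3}$. As $\|\tilde Y_n\|_4\le C$, we get $\kappa_m(Y_n)=\tilde\kappa_m+O(n^{-1})$ for $m=3,4$. The upper bound now follows from \eqref{e:low} and \eqref{e:high}.

For the lower bound, let $\phi$ be a Schwartz function whose Fourier transform is supported in $[-1,1]$. By \eqref{e:trunc} and \eqref{e:edge},
\[
\E\phi(Y_n)-\E\phi(N)=\frac{\tilde\kappa_3}6\E[\phi(N)H_3(N)]+\frac{\tilde\kappa_4}{24}\E[\phi(N)H_4(N)]+O(\eps^{1+c}).
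\]
The left-hand side is at most $\|\phi'\|\,\dk(Y_n,N)$ in modulus. Take first an odd $\phi$ with $\E[\phi(N)H_3(N)]\ne0$, and then an even $\phi$ with $\E[\phi(N)H_4(N)]\ne0$.

\medskip
\underline{\it Proof of {\rm(2)}}. The sequence $\rho$ is a covariance by P\'olya's criterion. The order of $\eps_n$ follows from \eqref{e:eps}, and logarithms can only matter for $\alpha=2/\lceil3d/2\rceil$ or $\alpha=2/(2d-1)$.

For $g=H_d+H_{d+1}$, every term of the diagram formula is non-negative, and $\rho(i-j)\ge n^{-\alpha}$ on $[n]^2$. We retain three diagrams.
\begin{itemize}
\item There is a connected diagram with $\lceil3d/2\rceil$ edges and degrees $(d,d,d)$ or $(d,d,d+1)$, according to the parity of $d$. Summing it over equal indices, and then over all indices, gives $\kappa_3(Y_n)\ge cn^{-1/2}+cn^{3/2-\alpha\lceil3d/2\rceil}$.
\item The four-cycle with multiplicities $1,d-1,1,d-1$ gives $\kappa_4(Y_n)\ge cn^{2-2\alpha d}$.
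\item The path with multiplicities $d,1,d$, summed over $i_1=i_2$ and $i_3=i_4$, gives $\kappa_4(Y_n)\ge cn^{-\alpha}$.
\end{itemize}
Thus $\mathcal K_n\ge cn^{-r}$. Since $\eps^{1+c}=o(n^{-r})$, part (1) completes the proof.\qed

\begin{remark}\label{r:table}{\rm
For $d=2$ and $|\rho(k)|\asymp|k|^{-\alpha}$, the two bounds compare as follows:
\[
\begin{array}{c|ccccc}
&\frac12<\alpha<\frac23&\alpha=\frac23&\frac23<\alpha<1&\alpha=1&\alpha>1\\\hline
\eqref{e:nnp}&n^{1-2\alpha}&n^{-1/3}&n^{-\alpha/2}&n^{-1/2}\sqrt{\log n}&n^{-1/2}\\
\eqref{e:tv}&n^{3/2-3\alpha}&n^{-1/2}\log^2n&n^{-1/2}&n^{-1/2}&n^{-1/2}
\end{array}
\]}
\end{remark}

\begin{remark}\label{r:ex}{\rm
Neither the condition on $g'$ in {\bf(b)} nor the condition on $f_X$ in {\bf(c)} can simply be dropped. Let $X_k=(\xi_{k+1}-\xi_k)/\sqrt2$, with $\xi_k$ independent and standard normal, and let
\[
g(x)=\mathbf 1_{\{x>1\}}-\P(N>1)-bx,\qquad b=(2\pi e)^{-1/2}.
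\]
Then $g$ has Hermite rank $2$, $\sigma>0$, and $g(N)$ has a bounded density. However, $S_n+n\P(N>1)+b(\xi_{n+1}-\xi_1)/\sqrt2$ is an integer. Hence $|\E e^{2\pi iS_n}|=e^{-2\pi^2b^2}$ for all $n$, and $\dtv(Y_n,N)$ does not tend to zero.}
\end{remark}

\section*{Appendix}
\setcounter{theorem}{0}\renewcommand{\thetheorem}{A.\arabic{theorem}}
\begin{lemma}\label{l:app}
Let $\phi:\R\to\R$ be a Borel function.

{\rm(1)} If $\partial\phi=0$ a.e. on $\R^{1+K}$, then $\phi$ is a.e. equal to a polynomial.

{\rm(2)} If $\phi$ has a non-zero derivative on a set of positive measure, there are $a\ne0$ and a compact set $G$ of positive measure such that
\[
|\phi(x)-\phi(y)-a(x-y)|\le|a||x-y|/100,\qquad x,y\in G.
\]
In particular, $\phi$ maps Lebesgue measure on $G$ to an absolutely continuous measure.
\end{lemma}

\begin{proof}
(1) Fix $R>0$. Choose $\Lambda$ such that $\{|\phi|>\Lambda\}\cap[-R-K,R+K]$ has measure less than $2^{-K}$. For a.e. $x\in[-R,R]$, there is $y\in[0,1]^K$ with $\partial\phi(x,y)=0$ and $|\phi(x+e\cdot y)|\le\Lambda$ for all $e\ne0$. Hence $|\phi(x)|\le2^K\Lambda$. So $\phi$ is locally essentially bounded, and defines a distribution. Differentiating the identity $\partial\phi=0$ once in each $y_r$ gives $\phi^{(K)}=0$.

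(2) For rational $a\ne0$ and an integer $j\ge1$, consider the set of $x$ such that the stated inequality holds for all $y$ with $|y-x|<1/j$. These countably many sets are closed, and they cover the points where $\phi'$ exists and is non-zero. One of them has positive measure. Take for $G$ its intersection with a suitable closed interval of length less than $1/j$.
\end{proof}

\end{document}
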